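# When do fermions heat a Bose gas that is loaded adiabatically into an optical lattice?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical studies have found that an admixture of fermions raises the temperature that a Bose gas reaches when an optical lattice is turned on adiabatically. We prove when this is so. For a large trapped cloud in a deep lattice we show that boson-fermion attraction of any strength can increase the entropy by at most $\min\{U/4T,\ln2\}$ per fermion. This yields a heating criterion for arbitrary initial states. For initially ideal gases with $T_i\le0.45\,T_c$ it leads to a sharp answer: the fermions heat the bosons for all repulsions $U$, all attractions, all atom numbers and all trap strengths if and only if $m_B/m_F\le2.2928\ldots$. The pair $^{87}$Rb–$^{40}$K lies just below this threshold. Lighter fermions can cool, and at high temperature so does $^{40}$K. A non-perturbative bound on the free energy extends the results to small finite tunneling.

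---

Bose-Fermi mixtures in optical lattices are a flexible setting for strongly correlated physics [1]. In experiments with $^{87}$Rb and $^{40}$K, the fermions were found to reduce the coherence of the bosons [2, 3], and a rise in temperature is one of the proposed causes [4]. Since the lattice is raised at nearly constant entropy, this possibility can be examined by equilibrium thermodynamics.

Cramer *et al.* [5] did so by numerically matching a mean-field entropy before the ramp to a strong-coupling expansion after it. They concluded that the mixture always ends up hotter than the bosons alone. Later numerical work by Cramer [6] and by Snoek *et al.* [7] found the lowest final temperature near vanishing interspecies interaction. Sugawa *et al.* [8] inferred heating for attractive, and cooling for repulsive, mixtures with six-component fermions. Analytic loading laws are available for bosons [9] and for ideal fermions [10] separately. For the mixture, the evidence concerns particular parameter sets. To our knowledge, it has not been determined whether the heating is general or where it ends.

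In this work we decide both questions for attractive mixtures. We prove an entropy inequality that holds for every interaction strength, filling and temperature (Theorem 1), and we bound the effect of tunneling to all orders (Theorem 2). Matching entropies then shows that heating of a cold gas is universal precisely when

$$
\frac{m_B}{m_F}\le R_c:=e\left[\frac{5\zeta(5/2)}{8\zeta(4)}\right]^{2/3}=2.2928\ldots \tag{1}
$$

(Theorem 3). Both species see the same harmonic potential. We work in the large-cloud limit, where sums over levels or sites become integrals, and set $k_B=1$.

***Trapped mixture without lattice. —*** Let $S$ be the entropy of the $N_B$ bosons alone at the initial temperature $T_i$. Let $S+\Delta S$ be the entropy after $N_F$ spin-polarized fermions are added at the same temperature. For ideal gases below the condensation temperature $T_c$,

$$
S=4\zeta(4)(T_i/\hbar\omega_B)^3=3.602\,N_B(T_i/T_c)^3 .
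$$

Thus $T_i\le0.45\,T_c$ implies $S<0.33N_B$.

An ideal Fermi gas with density of states $Z\epsilon^{d-1}/\Gamma(d)$, where $\epsilon$ is the energy in units of $T$, has entropy $N_F\sigma_d(N_F/Z)$. Here

$$
\sigma_d(\eta)=(d+1)\frac{f_{d+1}(x)}{f_d(x)}-x,\qquad \eta=f_d(x)=\int_0^\infty\frac{\epsilon^{d-1}\,d\epsilon/\Gamma(d)}{e^{\epsilon-x}+1}.
$$

The trap corresponds to $d=3$. Since $m_B\omega_B^2=m_F\omega_F^2$,

$$
\Delta S=N_F\,\sigma_3(N_F/Z_F),\qquad Z_F=\Big(\frac{m_F}{m_B}\Big)^{3/2}\frac{S}{4\zeta(4)} . \tag{2}
$$

The deep lattice will correspond to $d=3/2$, so we compare the two cases. Write $\sigma_d=d+1-\ln\eta+r_d(\eta)$, where $r_d(0)=0$, and put $\gamma=2e^{-3/2}$.

**Lemma 1.** *For $d\ge1$, $\sigma_d$ decreases and $r_d$ increases. Moreover,*

*(a) $r_3(\eta)>r_{3/2}(\gamma\eta)$ for $0<\eta\le160$;*

*(b) $\eta\,[\sigma_3(\eta)-\sigma_{3/2}(e^{-3/2}\eta)]>96$ for $\eta\ge160$.*

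*Proof.* Let $f=1/(e^{\epsilon-x}+1)$, and take averages with the weight $\epsilon^{d-1}f(1-f)/\mathcal N$, normalized by $\mathcal N$. The fluctuation formula for the heat capacity gives $-\eta\sigma_d'=\mathrm{Var}(\epsilon)/\langle\epsilon\rangle$. We show that this ratio is at most 1, using a variance bound of Cacoullos type [11].

The function $\psi=\epsilon-d/(1-f)$ satisfies $\epsilon^{d-1}f(1-f)\psi=-(\epsilon^df)'$ and $\psi'\ge1/(1-f)$. The kernel $K(s,t)=\mathrm{Cov}(1_{\epsilon>s},1_{\epsilon>t})$ is symmetric and nonnegative. Hence

$$
\mathrm{Var}(\epsilon)=\iint K\le\iint K(s,t)\frac{\psi'(t)}{\psi'(s)}=\int\frac{s^df(s)}{\mathcal N\psi'(s)}\,ds\le\langle\epsilon\rangle .
$$

We prove (a) in three ranges. First let $\eta\le f_3(-5/4)$. The fugacities belonging to $\eta$ and $\gamma\eta$ are then $z<0.29$ and $z'<0.136$. The alternating series for $f_d$ give

$$
r_3\ge\frac z4-\frac{8z^2}{81}+\ln\Big(1-\frac z8\Big)>0.09\,\eta ,
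$$

$$
r_{3/2}\le\frac{5\cdot2^{-7/2}z'}{1-2^{-3/2}z'}-\frac{z'}{2^{3/2}}+\frac{z'^2}{3^{3/2}}<0.14\,z'<0.07\,\eta .
$$

Next we use the table below. The half-integer Fermi integrals are standard values [12]. The entries for $d=3$ follow from the series and from the identities

$$
f_3(x)=\frac{x^3+\pi^2x}{6}+f_3(-x),\qquad \eta\sigma_3=\frac{\pi^2x^2}{6}+\frac{7\pi^4}{90}-4f_4(-x)-xf_3(-x). \tag{3}
$$

| $x$ | $f_3(x)$ | $r_3$ | $x'$ | $f_{3/2}(x')$ | $f_{5/2}(x')$ | $r_{3/2}$ | $f_{3/2}(x')/\gamma$ |
|---|---|---|---|---|---|---|---|
| −5/4 | 0.277 | 0.033 | −1 | 0.32780 | 0.34667 | 0.029 | 0.73 |
| −1/4 | 0.716 | 0.080 | 0 | 0.76515 | 0.86720 | 0.066 | 1.71 |
| 1/2 | 1.410 | 0.144 | 1 | 1.57564 | 2.00226 | 0.132 | 3.53 |
| 3/2 | 3.247 | 0.279 | 2 | 2.82372 | 4.16541 | 0.226 | 6.33 |
| 2 | 4.756 | 0.367 | 3 | 4.48755 | 7.78861 | 0.340 | 10.06 |
| 3 | 9.484 | 0.573 | 4 | 6.51157 | 13.2605 | 0.465 | 14.59 |

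By monotonicity, each row proves (a) on the interval $[f_3(x),f_{3/2}(x')/\gamma]$. Consecutive intervals overlap.

Beyond the last interval we have $x>3.5$ and $x'\ge4$. Equation (3) and concavity give $(6\eta)^{2/3}\le x^2+2\pi^2/3+4e^{-x}/x$, and therefore

$$
\eta\sigma_3(\eta)\ge5.43\,\eta^{2/3}-3.55 . \tag{4}
$$

For $d=3/2$, let $\nu(y)=y_+^{3/2}/\Gamma(5/2)$, and let $s_2(t)$ be the entropy of a fermionic level at energy $t$. It obeys $s_2(t)\le(1+|t|)e^{-|t|}$ and has integral $\pi^2/3$. Using $\sqrt{(x'+t)_+}\le(2x'+t)_+/(2\sqrt{x'})$, we find for $x'\ge4$

$$
\Sigma_2(x'):=\tfrac52f_{5/2}-x'f_{3/2}=\int s_2(t)\,\nu'(x'+t)\,dt\le1.001\,\frac{\pi^2}{3}\,\nu'(x').
$$

Jensen's inequality gives $f_{3/2}(x')\ge\nu(x')$. Hence

$$
\sigma_{3/2}(\eta')\le4.09\,\eta'^{-2/3}\qquad\text{for }\eta'\ge f_{3/2}(4). \tag{5}
$$

With $\xi=\eta^{-1/3}$, Eqs. (4) and (5) yield

$$
\sigma_3(\eta)-\sigma_{3/2}(\gamma\eta)\ge5.43\xi-7.01\xi^2-3.55\xi^3 .
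$$

The right side is concave in $\xi$. It equals $0.80$ at $\eta=14.5$ and $0.74$ at $\eta=160$, so it exceeds $\ln2$ in between. This is equivalent to (a). The same two equations bound the left side of (b) from below by $5.43\eta^{2/3}-11.12\eta^{1/3}-3.55$, which exceeds 96 for $\eta\ge160$. ∎

***Single site of a deep lattice. —*** After the ramp we use the Bose-Fermi-Hubbard Hamiltonian [13], $\hat H=\hat H_0+\hat K_B+\hat K_F$. The terms $\hat K_{B/F}$ describe nearest-neighbor tunneling with amplitudes $J_{B/F}$, and

$$
\hat H_0=\sum_{i\in\mathbb Z^3}\Big[\frac U2\hat n_i(\hat n_i-1)+V\hat n_i\hat m_i+\kappa|i|^2(\hat n_i+\hat m_i)\Big],\qquad U>0,\ V\le0 .
$$

The chemical potentials are fixed by the mean atom numbers. We first set $J_B=J_F=0$.

Let $u=U/T$. At local chemical potential $\alpha T$, a site holds $j\ge0$ bosons with probability

$$
q_j(\alpha)=e^{\alpha j-uj(j-1)/2-\varphi(\alpha)} .
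$$

We denote the mean of this distribution by $n(\alpha)$ and its entropy by $s(\alpha)$. The largest entropy at mean $n$ is the concave function $g(n)=(n+1)\ln(n+1)-n\ln n$. The distribution proportional to $e^{-zj}$ on $\{0,\dots,L-1\}$ has entropy

$$
s_L(z)=s_\infty(z)-s_\infty(Lz),\qquad s_\infty(z)=g\big(1/(e^z-1)\big).
$$

We need two known facts.

(A) *Let $\bar q$ be a mixture of two distributions $q(\alpha_1)$, $q(\alpha_2)$ with mean $n(\alpha)$. Then every convex function has at least as large an average in $\bar q$ as in $q(\alpha)$* [14]. Indeed, $\bar q_j/q_j(\alpha)$ is convex in $j$, so $\bar q-q(\alpha)$ has the sign pattern $+,-,+$. One subtracts from the convex function its linear interpolant through the two crossing points.

(B) *If $p$ and $p'$ are nonincreasing distributions with $p_{j+1}/p_j\le p'_{j+1}/p'_j$, then their entropies satisfy $H(p)\le H(p')$.* Indeed, $p-p'$ has the sign pattern $+,-$, so $H(p)\le-\sum p\ln p'\le H(p')$.

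Because of the Mott plateaus, $s$ is not a concave function of $n$. Our key observation is that concavity holds exactly along steps of size $u$, and that little is lost between the steps.

**Lemma 2.** *We have $s(\alpha+u)\ge s(\alpha)$. There is a nondecreasing concave function $\chi\ge0$ such that*

$$
0\le s(\alpha)-\chi(n(\alpha))\le\delta:=\min\{u/4,\ln2\}\quad\text{for all }\alpha .
$$

*Proof.* Fix $\theta$ and set $\alpha_k=\theta+ku$, $p_k=q_0(\alpha_k)$ and $P_k=(n_k,s_k)=(n(\alpha_k),s(\alpha_k))$. Conditioning $q(\alpha_k)$ on $j\ge1$ and shifting it by one gives $q(\alpha_{k-1})$. With $h$ the binary entropy, it follows that

$$
n_k=(1-p_k)(1+n_{k-1}),\qquad s_k=h(p_k)+(1-p_k)s_{k-1}.
$$

In particular $0<n_k-n_{k-1}\le1$. The recursion can be written as

$$
P_k=(1-p_k)P_{k-1}+p_kQ_k,\qquad Q_k=\big(p_k^{-1}-1,\ g(p_k^{-1}-1)\big).
$$

The points $Q_k$ move to the right along the graph of $g$. The point $P_k$ lies to the left of $Q_k$ and not above this graph. The slope of $P_kQ_k$ is therefore at least the slope of $g$ at $Q_k$, which is positive and at least the slope of $Q_kQ_{k+1}$. So $P_kQ_{k+1}$ is no steeper than $P_kQ_k$. These are the directions of $P_kP_{k+1}$ and $P_{k-1}P_k$. The polygon through the points $P_k$ is thus the graph of an increasing concave function $\chi_\theta$ with $\chi_\theta(0)=0$.

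Set $\chi=\inf_\theta\chi_\theta$. Choosing $\theta=\alpha$ proves the lower bound.

For the upper bound, take any $\theta$ and write $n(\alpha)=(1-\lambda)n_{k-1}+\lambda n_k$ with $0\le\lambda\le1$. The corresponding mixture has the form $\bar q_j=q_j(\alpha_{k-1})(A+Be^{uj})$ with $A,B\ge0$. It is log-concave, because the second difference of $\ln q_j$ is $-u$ and that of $\ln(A+Be^{uj})$ is at most $u$. Following Ref. [15], we apply (A) to the convex function $-\ln\bar q$:

$$
s(\alpha)\le-\sum_j q_j(\alpha)\ln\bar q_j\le H(\bar q)=\chi_\theta(n(\alpha))+I .
$$

Here $I$ is the mutual information between $j$ and the label of the mixture component, so $I\le\ln2$. By convexity of the relative entropy, $I$ is also at most $\lambda(1-\lambda)$ times the sum of the two relative entropies between the components. That sum equals $u(n_k-n_{k-1})\le u$. ∎

**Lemma 3.** *Let $\tilde s(\alpha)=s(-\ell)$, where $\ell$ is the distance from $\alpha$ to $u\mathbb Z$. Then:*

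*(a) $-\ln(1+1/n)+u(n-1)_+\le\alpha<un$, where $n=n(\alpha)$;*

*(b) $s(\alpha)\le2\tilde s(\alpha)$ for all $\alpha$, and $s(\alpha)\ge\tilde s(\alpha)$ for $\alpha\ge0$;*

*(c) $s(\alpha)\ge s_2(\alpha)$, and $s(\alpha)\ge s_L(\max\{(L-1)u,(L-2)u-\alpha\})$ for all $L\ge2$.*

*Proof.* (a) Apply Jensen's inequality to the identities $\sum_jjq_je^{u(j-1)-\alpha}=n+1$ and $\sum_jq_je^{\alpha-uj}=1-q_0$. In the first, use $\langle j(j-1)\rangle\ge n(n-1)_+$.

(b) Let $k$ be a mode of $q(\alpha)$. The variables $(j-k)_+$ and $(k-j)_+$ have nonincreasing distributions. Their successive ratios are at most $e^{-\ell},e^{-\ell-u},\dots$, which are the ratios of $q(-\ell)$. Subadditivity and (B) give $s\le2\tilde s$.

For $0\le\alpha\le u/2$, the sequence $q_1,q_0,q_2,q_3,\dots$ is nonincreasing. Its ratios $e^{-\alpha},e^{2\alpha-u},e^{\alpha-2u},\dots$ are at least those of $q(-\alpha)$, so $s\ge\tilde s$. On $[-u/2,0]$ there is equality. The inequality $s(\alpha+u)\ge s(\alpha)$ covers all larger $\alpha$.

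(c) For $\alpha\le0$, (B) gives $s(\alpha)\ge s_L((L-2)u-\alpha)$. For $\alpha>0$, lower $\alpha$ in steps of $u$ into $(-u,0]$ to obtain the second claim. The first follows from $s(\alpha)\ge s(-\ell)\ge s_2(\ell)\ge s_2(\alpha)$. ∎

***Trapped mixture in a deep lattice. —*** The large-cloud limit is $\kappa\to0$ at fixed $N_{B/F}\kappa^{3/2}$. The number of sites with $\kappa|i|^2/T<y$ is then $M\nu(y)$, where $M=(\pi T/\kappa)^{3/2}$. For bosons alone at chemical potential $a_0T$,

$$
\frac{N_B}{M}=G(a_0):=\int n(a_0-y)\,d\nu(y),\qquad \frac{S^B}{M}=\Sigma(a_0):=\int s(a_0-y)\,d\nu(y).
$$

Both functions increase with $a_0$. For $\Sigma$ this follows from $\Sigma(a)=\int s(\alpha)\nu'(a-\alpha)\,d\alpha$, since $\nu'$ is increasing. Let $S^{BF}$ be the entropy of the mixture with the same $N_B$ and $T$.

**Theorem 1.** *For all $U>0$, $V\le0$, $N_B$, $N_F$ and $T$,*

$$
S^{BF}\le S^B+N_F\,\sigma_{3/2}(N_F/M)+N_F\min\{U/4T,\ln2\}. \tag{6}
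$$

*If $a_0\ge0$, the last term may be replaced by $6S^B$.*

*Proof.* Let $aT$ and $bT$ be the chemical potentials of the mixture, and put $w=-V/T\ge0$. A site holds a fermion with probability

$$
m(y)=\frac1{e^{W(y)-b}+1},\qquad W(y)=y+\varphi(a-y)-\varphi(a+w-y).
$$

The entropy is exactly

$$
\frac{S^{BF}}M=\int h(m)\,d\nu+\int\big[(1-m)\,s(a-y)+m\,s(a+w-y)\big]\,d\nu. \tag{7}
$$

We begin with the first integral. Let $m_0=1/(e^{y-b_0}+1)$ be the free profile with the same $N_F$. Since $W'=1+n(a+w-y)-n(a-y)\ge1$, the difference $m-m_0$ has the sign pattern $+,-$. Hence $\int y\,(m-m_0)\,d\nu\le0$. Integrating the tangent inequality $h(m)\le h(m_0)+(y-b_0)(m-m_0)$ shows that the first integral contributes at most $N_F\sigma_{3/2}(N_F/M)$ to $S^{BF}$.

Next we compare the boson densities

$$
\bar n(y)=(1-m)\,n(a-y)+m\,n(a+w-y),\qquad n^0(y)=n(a_0-y).
$$

They have the same integral and $\bar n\ge n(a-y)$, so $a\le a_0$. Define $\bar\alpha(y)$ by $n(\bar\alpha)=\bar n$. The on-site covariance of $\hat n$ and $\hat m$ is nonnegative, and (A) gives $\mathrm{Var}(\hat n)\ge n'(\bar\alpha)$. Therefore

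$$
-\frac{d\bar n}{dy}=\mathrm{Var}(\hat n)+\mathrm{Cov}(\hat n,\hat m)\ge n'(\bar\alpha),
$$

that is, $d\bar\alpha/dy\le-1$. So $\bar n-n^0$ also has the sign pattern $+,-$, with a crossing at some $y_c$. For every nondecreasing concave $\psi$ and every $Y\ge0$, the tangent inequality at $n^0(y)$ now gives

$$
\int_Y^\infty[\psi(\bar n)-\psi(n^0)]\,d\nu\le\psi'(n^0(y_c))\int_Y^\infty(\bar n-n^0)\,d\nu\le0. \tag{8}
$$

Write $s=\chi(n)+\rho$ with $0\le\rho\le\delta$, as in Lemma 2. By concavity and Eq. (8), the part of the second integral in Eq. (7) that involves $\chi$ is at most $\int\chi(n^0)\,d\nu$. The part that involves $\rho$ is at most

$$
\int\rho(a-y)\,d\nu+\frac{\delta N_F}M\le\int\rho(a_0-y)\,d\nu+\frac{\delta N_F}M,
$$

because $\rho\ge0$ and $\nu'$ is increasing. Adding the three contributions proves Eq. (6).

For the second claim, note that $\int(1-m)\,s(a-y)\,d\nu\le\Sigma(a_0)$. It remains to show that $\int m\,s(a+w-y)\,d\nu\le6\Sigma(a_0)$. Split $\Sigma(a_0)=\Sigma_{\rm in}+\Sigma_{\rm out}$ at $y=a_0$.

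For $y>a_0$ we use $m\,s(a+w-y)\le g(\bar n)$, then Eq. (8) with $\psi=g$, then Lemma 3(a). This bounds the outer part by

$$
\int_0^\infty s_\infty(z)\,\nu'(a_0+z)\,dz\le2\int_0^\infty s_2(z)\,\nu'(a_0+z)\,dz\le2\Sigma_{\rm out}.
$$

The first step uses $s_2(z)=s_\infty(z)-s_\infty(2z)$ and the monotonicity of $\nu'$. The second uses Lemma 3(c).

For $y<a_0$, periodicity gives $\tilde s(a+w-y)=\tilde s(a_0-y-t)$ for some $t\in[0,u)$. Substituting $y+t$ for $y$ and using Lemma 3(b), we bound the inner part by

$$
2\int_0^{a_0}\tilde s(a_0-y)\,d\nu+2\nu'(a_0)\int_{-u}^0\tilde s\,d\alpha\le2\Sigma_{\rm in}+4\Sigma_{\rm out}.
$$

Here we used $\int_{-u}^0\tilde s=2\int_{-u/2}^0s$. The total is at most $6\Sigma(a_0)$. ∎

***Trapped bosons in a deep lattice. —*** To apply Theorem 1 we must bound $M$, and thus the temperature, of the purely bosonic cloud. An ideal condensed gas has $\Sigma=\Sigma_0:=\frac52\zeta(\frac52)=3.3537$. Repulsion increases this value by enough to compensate for the term $\delta$.

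**Lemma 4.** *If $S^B\le0.33N_B$, then $S^B/M\ge\Sigma_0e^{\delta}$.*

*Proof.* Write $G(a)$ as the integral over $k>0$ of the $\nu$-measure of $\{y:n(a-y)>k\}$. For $a\ge0$, Lemma 3(a) gives

$$
G(a)\le\int_0^\infty\nu\big(\ln(1+1/k)+[a-u(k-1)_+]_+\big)\,dk .
$$

Minkowski's inequality in $L^{3/2}$, together with $\zeta(3/2)^{2/3}<1.897$ and $\Gamma(5/2)^{-2/3}<0.828$, yields

$$
G(a)^{2/3}\le1.897+0.828\,a\Big(1+\frac{2a}{5u}\Big)^{2/3}. \tag{9}
$$

For each $u$ we now exhibit a number $\bar a$ such that

$$
\Sigma(\bar a)\ge\Sigma_0e^\delta>0.33\,G(\bar a). \tag{10}
$$

| $u$ | $\bar a$ | upper bound on $G(\bar a)^{2/3}$ | lower bound on $(\Sigma_0e^\delta/0.33)^{2/3}$ |
|---|---|---|---|
| $(0,0.5]$ | $2.4\,u^{2/5}$ | 4.64 | 4.69 |
| $(0.5,1.3]$ | 2 | 5.03 | 5.09 |
| $(1.3,2.2]$ | 3 | 5.74 | 5.82 |
| $(2.2,\infty)$ | 4 | 6.67 | 6.76 |

The third column is Eq. (9), evaluated at the right endpoint in the first row and at the left endpoints in the others. The table proves the second inequality in Eq. (10).

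For $u>0.5$, the first inequality follows from $\Sigma\ge\Sigma_2$, by Lemma 3(c). The values $\Sigma_2(2),\Sigma_2(3),\Sigma_2(4)=4.766,\ 6.009,\ 7.104$ exceed the respective maxima $4.65,\ 5.82,\ 6.71$ of $\Sigma_0e^\delta$.

For $u\le0.5$, put $c=(L-1)u$ and $t=\bar a-(L-2)u$, where $L$ is chosen below so that $t>0$. Lemma 3(c) gives

$$
\Sigma(\bar a)\ge\int_c^\infty|s_L'(z)|\,\nu(z+t)\,dz .
$$

We extend the integral to $z=0$ and use $\nu(z+t)\ge\nu(z)+t\nu'(z)$. The added piece is controlled by $|s_L'(z)|\le z(L^2-1)/12$, which holds because $x^{-2}-\sinh^{-2}x$ decreases from $1/3$ to $0$. This yields

$$
\Sigma(\bar a)\ge\Sigma_0(1-L^{-3/2})+\tfrac32\zeta(\tfrac32)(1-L^{-1/2})\,t-\frac{(L^2-1)c^2}{24}\,\nu(\bar a+u).
$$

For $0.02\le u\le0.5$ choose $L=3$. Then

$$
\Sigma(\bar a)-\Sigma_0e^{u/4}\ge2.708+1.656\,(2.4u^{2/5}-u)-3.55u^2-\Sigma_0e^{u/4}.
$$

The right side is concave, and it exceeds $0.1$ at both endpoints.

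For $u<0.02$ put $v=u^{1/5}<0.458$ and $L=\lceil v^{-2}\rceil\ge5$. Then $c<v^3$, $Lc<0.56$, $t>1.94v^2$ and $\bar a+u<2.5v^2$. Hence

$$
\Sigma(\bar a)-\Sigma_0\ge4.2v^2-3.4v^3>2.6v^2>\Sigma_0(e^{u/4}-1).
$$

This establishes Eq. (10).

Now suppose that $\Sigma<\Sigma_0e^\delta$ at the given temperature, and lower $T$ at fixed $N_B$, $U$ and $\kappa$. As $T\to0$, both $G$ and $u$ diverge. By Eq. (9) so does $a_0$, and hence so does $\Sigma\ge\Sigma_2(a_0)$. At some lower temperature we therefore have $\Sigma=\Sigma_0e^\delta$. There $a_0\le\bar a$, and Eq. (10) gives $S^B/N_B=\Sigma/G>0.33$. This contradicts the hypothesis, since the entropy increases with $T$. ∎

***Mixture at finite tunneling. —*** Consider the full Hamiltonian in a finite box with open boundaries. Let $F_J(T;U)$ be its free energy at fixed mean atom numbers, and let $F_0$ be the free energy without tunneling.

**Theorem 2.** *Let $\varepsilon_B=36J_B^2/T<U$ and $\varepsilon_F=3J_F^2/T$. Then*

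$$
F_0(T;U-\varepsilon_B)-\varepsilon_BN_B-\varepsilon_FN_F\le F_J(T;U)\le F_0(T;U). \tag{11}
$$

*Proof.* For the upper bound, use the Gibbs state without tunneling as a trial state.

For the lower bound, work in a sector of fixed particle numbers and put $\beta=1/T$. The Golden-Thompson inequality [16] gives

$$
\mathrm{tr}\,e^{-\beta\hat H}\le\mathrm{tr}\big[e^{-\beta(\hat H_0+\hat K_B)}e^{-\beta\hat K_F}\big].
$$

The first factor is diagonal in the fermion configuration. The diagonal elements of the second are principal minors of the positive one-particle propagator. By Hadamard's inequality they are at most $I_0(2\beta J_F)^{3N_F}\le e^{\beta\varepsilon_FN_F}$, where $I_0$ is the modified Bessel function.

Fix the fermion configuration and write $\hat K_B=\sum_{c=1}^6\hat K_c$, where each $\hat K_c$ acts on disjoint bonds. Convexity of $\ln\mathrm{tr}\exp$ and a second use of Golden-Thompson give

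$$
\mathrm{tr}\,e^{-\beta(\hat H_0+\hat K_B)}\le\prod_c\big(\mathrm{tr}\,e^{-\beta\hat H_0}e^{-6\beta\hat K_c}\big)^{1/6}.
$$

With $t=6\beta J_B$, a bond with occupations $n,n'$ contributes the diagonal element

$$
\sum_j\binom nj\binom{n'}j\sinh^{2j}t\,\cosh^{n+n'-2j}t\le e^{t^2[(n+n')/2+nn']}\le e^{t^2[n(n+1)+n'(n'+1)]/2}.
$$

The resulting factor $e^{t^2n(n+1)/2}$ per site lowers $U$ by $\varepsilon_B$ and raises the bosonic chemical potential by $\varepsilon_B$. Summing over configurations and sectors and taking the Legendre transform proves Eq. (11). ∎

Let $D(T)$ be the difference between the two bounds in Eq. (11). Since $F_J$ is concave in $T$, the entropies with and without tunneling obey

$$
S_0(T-\tau)-\frac{D(T-\tau)}\tau\le S_J(T)\le S_0(T+\tau)+\frac{D(T+\tau)}\tau \tag{12}
$$

whenever $\tau>0$ and Theorem 2 applies at $T-\tau$.

In the large-cloud limit, $F_0$ per atom is smooth in $T$ and $U$ and has a positive heat capacity. In particular $D$ per atom is $O(J_B^2+J_F^2)$. Taking $\tau=J_B+J_F$ shows that tunneling changes the temperature at fixed entropy by $O(J_B+J_F)$, with a constant that does not grow with the size of the cloud. Each strict inequality between final temperatures derived below therefore persists, at given values of the other parameters, for sufficiently small tunneling.

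***Discussion. —*** The final temperatures without and with fermions are defined by $S^B(T^B)=S$ and $S^{BF}(T^{BF})=S+\Delta S$. Because $S^{BF}$ increases with temperature, Theorem 1 gives

$$
\frac{\Delta S}{N_F}>\sigma_{3/2}\Big(\frac{N_F}{M(T^B)}\Big)+\min\Big\{\frac{U}{4T^B},\ln2\Big\}\quad\Longrightarrow\quad T^{BF}>T^B. \tag{13}
$$

This criterion allows arbitrary interactions in the initial state. It holds for every $V\le0$, and no property of the mixture in the lattice needs to be computed. For the initial state of Eq. (2) we obtain a sharp statement.

**Theorem 3.** *Let the gases be ideal before the ramp, and let $J_B=J_F=0$ after it.*

*(a) If $m_B/m_F\le R_c$ and $0<T_i\le0.45\,T_c$, then $T^{BF}>T^B$ for all $U>0$, $V\le0$, $\kappa$, $N_B$ and $N_F>0$.*

*(b) If $m_B/m_F>R_c$, then for every $0<T_i\le0.45\,T_c$ there are $U>0$, $V<0$, $\kappa$ and $N_F/N_B>0$ for which $T^{BF}<T^B$.*

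*(c) For any masses and fixed other parameters, $T^{BF}/T^B\to(m_F/m_B)^{N_F/(N_B+N_F)}$ as $T_i\to\infty$.*

*Proof.* Put $Z_c=S/(e^{3/2}\Sigma_0)$ and $\eta=N_F/Z_c$. By Eqs. (1) and (2), the condition $m_B/m_F\le R_c$ is equivalent to $Z_F\ge Z_c$.

(a) We have $\Delta S\ge N_F\sigma_3(\eta)$. At the temperature $T^B$, Lemma 4 gives $N_F/M\ge e^{\delta-3/2}\eta$. It also gives $a_0>0$, because $\Sigma(0)\le\int s_\infty\,d\nu=\Sigma_0$.

If $\eta\le160$, we use Eq. (6), the bound $e^{\delta-3/2}\le\gamma$ and Lemma 1(a):

$$
\frac{S^{BF}(T^B)-S}{N_F}\le\sigma_{3/2}(e^{\delta-3/2}\eta)+\delta=4-\ln\eta+r_{3/2}(e^{\delta-3/2}\eta)<\sigma_3(\eta).
$$

If $\eta>160$, we use the second form of Theorem 1. Since $6S=6e^{3/2}\Sigma_0Z_c<91Z_c$, Lemma 1(b) gives

$$
S^{BF}(T^B)-S\le N_F\,\sigma_{3/2}(e^{-3/2}\eta)+6S<N_F\,\sigma_3(\eta).
$$

In both cases $S^{BF}(T^B)<S+\Delta S$, so $T^{BF}>T^B$.

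(b) Let $u\to0$ and $a_1=u^{1/3}$. The bound $n>\alpha/u$ gives $G(a_1)\to\infty$. By Lemma 3(a), the region $y<2a_1$ contributes $O(a_1^{3/2}|\ln u|)$ to $\Sigma(a_1)$. Elsewhere $s\le s_\infty(y-a_1)$. Dominated convergence gives $\Sigma(a_1)\le\Sigma_0+o(1)$.

The ratio $\Sigma/G$ is thus small at $a_1$, and it diverges as $a\to-\infty$. It therefore takes the prescribed value $S/N_B$ at some $a_0<a_1$. Any pair $(a_0,u)$ is realized by suitable $U$ and $\kappa$. Since $Z_F<Z_c$, for small $u$ we have

$$
M=\frac{S}{\Sigma(a_0)}>e^{3/2}Z_F .
$$

At $V=0$ the entropies of the two species add. As $N_F/N_B\to0$,

$$
\frac{S^{BF}(T^B)-S-\Delta S}{N_F}\to\ln\frac{M}{e^{3/2}Z_F}>0 .
$$

Hence $T^{BF}<T^B$ for a small fermion fraction. By continuity the same holds for small $V<0$.

(c) All fugacities, as well as $U/T$ and $V/T$, tend to zero. Up to $o(1)$, the entropy per atom of a species is $4-\ln(N/Z)$ before the ramp, with $Z=(T_i/\hbar\omega)^3$, and $5/2-\ln(N/M)$ after it. Matching gives

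$$
\frac{M(T^{BF})}{M(T^B)}\to\Big(\frac{Z_F}{Z_B}\Big)^{N_F/(N_B+N_F)} .
$$

The claim follows from $M\propto T^{3/2}$ and $Z_F/Z_B=(m_F/m_B)^{3/2}$. ∎

The threshold $R_c$ has a simple origin. Dilute fermions cool the bosons when the number $M$ of thermally accessible sites exceeds $e^{3/2}$ times the number $Z_F$ of trap states they could access before. Light fermions have few such trap states. Weakly repulsive bosons maximize $M$ at given entropy, and attraction cannot raise the entropy enough to make another case less favorable to heating.

For $^{87}$Rb–$^{40}$K the mass ratio is $2.175$, so part (a) applies. The upper limit of $95$ nK for the initial temperature in Ref. [5] corresponds to $0.44$ times the ideal-gas $T_c$. Part (a) also covers $^7$Li–$^6$Li and $^{23}$Na–$^{40}$K. In contrast, $^6$Li can cool $^{23}$Na, $^{87}$Rb or $^{133}$Cs.

Part (c) shows that the conclusion of Ref. [5] does not extend to all initial temperatures, even for its own atomic species. At $N_F=0.07N_B$ the limiting ratio is $0.95$. This is a statement about the single-band model at temperatures well above those of the experiments.

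To illustrate Eq. (13), consider the example of Ref. [5] with $N_F=7000$, $T_i=90$ nK and a lattice depth of 15 recoil energies. The values quoted there imply $T^B\approx60$ nK, $\kappa\approx1.1$ nK and $U\lesssim40$ nK, so $N_F/M\approx3.2$. From the first table, the right side of the criterion is below $1.9$. An ideal trapped Fermi gas brings in more than $2.8$ per atom. If tunneling is neglected, heating is thus guaranteed for every attraction, unless interactions in the initial state reduce $\Delta S$ by more than $0.9$ per fermion.

***Summary and outlook. —*** We have shown that the entropy of a trapped attractive mixture in a deep lattice exceeds that of its two separate components by at most $\min\{U/4T,\ln2\}$ per fermion. This turns the numerically observed adiabatic heating into a theorem for all couplings, fillings and fermion fractions, and it identifies the exact mass ratio at which the universality of the effect is lost.

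The value $R_c$ refers to ideal initial gases, a common trapping potential and a single band. The range of tunneling amplitudes covered by Eq. (12) depends on the other parameters. For interacting initial states the criterion (13) remains valid, but we have not determined the corresponding threshold. Repulsive mixtures require different arguments, since the inequality $W'\ge1$ fails for $V>0$. Experimentally, an interspecies Feshbach resonance in a mixture with $^6$Li would give access to the weakly attractive regime in which fermions lower the final temperature.

---

**References**

[1] I. Bloch, J. Dalibard, and W. Zwerger, Rev. Mod. Phys. **80**, 885 (2008).

[2] K. Günter *et al.*, Phys. Rev. Lett. **96**, 180402 (2006); S. Ospelkaus *et al.*, *ibid.* **96**, 180403 (2006).

[3] Th. Best *et al.*, Phys. Rev. Lett. **102**, 030408 (2009).

[4] L. Pollet, C. Kollath, U. Schollwöck, and M. Troyer, Phys. Rev. A **77**, 023608 (2008).

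[5] M. Cramer, S. Ospelkaus, C. Ospelkaus, K. Bongs, K. Sengstock, and J. Eisert, Phys. Rev. Lett. **100**, 140409 (2008); arXiv:0707.3633.

[6] M. Cramer, Phys. Rev. Lett. **106**, 215302 (2011); arXiv:1009.4737.

[7] M. Snoek, I. Titvinidze, I. Bloch, and W. Hofstetter, Phys. Rev. Lett. **106**, 155301 (2011); arXiv:1010.5333.

[8] S. Sugawa *et al.*, Nature Phys. **7**, 642 (2011); arXiv:1011.4503.

[9] P. B. Blakie and J. V. Porto, Phys. Rev. A **69**, 013603 (2004); A. M. Rey, G. Pupillo, and J. V. Porto, *ibid.* **73**, 023608 (2006); T.-L. Ho and Q. Zhou, Phys. Rev. Lett. **99**, 120404 (2007).

[10] M. Köhl, Phys. Rev. A **73**, 031601(R) (2006); P. B. Blakie, A. Bezett, and P. Buonsante, *ibid.* **75**, 063609 (2007).

[11] T. Cacoullos, Ann. Probab. **10**, 799 (1982).

[12] J. McDougall and E. C. Stoner, Phil. Trans. R. Soc. A **237**, 67 (1938). Our $f_d$ is their $F_{d-1}/\Gamma(d)$.

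[13] A. Albus, F. Illuminati, and J. Eisert, Phys. Rev. A **68**, 023606 (2003).

[14] M. Shaked, J. R. Stat. Soc. B **42**, 192 (1980).

[15] Y. Yu, Adv. Appl. Probab. **40**, 1223 (2008).

[16] S. Golden, Phys. Rev. **137**, B1127 (1965); C. J. Thompson, J. Math. Phys. **6**, 1812 (1965). The inequality states that $\mathrm{tr}\,e^{A+B}\le\mathrm{tr}\,e^Ae^B$ for Hermitian matrices $A$ and $B$.
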